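\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\newtheorem{maintheorem}{Theorem}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\HH}{\mathscr H_\hbar}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fS}{\mathfrak S}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sF}{\mathsf F}
\newcommand{\sT}{\mathsf T}
\newcommand{\sM}{\mathsf M}
\newcommand{\sN}{\mathsf N}
\newcommand{\sE}{\mathsf E}
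\newcommand{\bz}{{\boldsymbol z}}
\newcommand{\ep}{\epsilon}
\newcommand{\VV}{\mathbb V}
\newcommand{\GrTr}{\operatorname{GrTr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{The quantum Hikita conjecture via residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dinkins, Karpov, and Krylov that the refined quantum Hikita conjecture holds for ADE quivers with minuscule framings and for the Jordan quiver. We write the vertex function as a sum of residues of a product of Gamma functions. At the Calabi--Yau specialization this product is periodic up to sign, and its periodicity gives the trace relation. The argument treats all quiver varieties with finitely many flavor-fixed points at once, and it needs no character formulas. As an application, we identify specialized vertex functions with graded traces of Verma modules.
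\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Dinkins, Karpov, and Krylov \cite{DKK} refined the quantum Hikita conjecture of Kamnitzer, McBreen, and Proudfoot \cite{KMP}, and proved the refinement for two families of quiver gauge theories. In this paper we reprove their theorem by a single computation with residues, which covers both families.

\subsection{Quiver varieties and vertex functions}

Let $X$ be the Nakajima variety of a finite quiver with vertex set $I$, dimension vectors $\mathsf v,\mathsf w\in\N^I$, and stability $\theta=(1,\dots,1)$. Let $G=\prod_iGL(V_i)$ be the gauge group and $\sF$ a flavor torus. Put $\sT=\sF\times\C^\times_\hbar$ and $\HH=H^*_{G\times\sT}(\mathrm{pt})$.

Counting quasimaps from $\mathbb P^1$ to $X$ with a descendant $\tau\in\HH$ produces two series in the K\"ahler variables $\bz=(z_i)_{i\in I}$: the \emph{vertex function} $V^{(\tau)}$ and the \emph{capped vertex} $\widehat V^{(\tau)}$ \cite{Ok}. Both depend on the parameter $q$ of the torus rotating $\mathbb P^1$. The capped vertex is a surjection
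\[
\HH[q][[\bz]]\longrightarrow Q^{\mathrm{PSZ}}:=H^*_{\sT}(X)[q][[\bz]].
\]
The operators $z_i$ and $qz_i\frac{\partial}{\partial z_i}+c_1(V_i)$ on the source induce a $D$-module structure on the target. This is the Pushkar--Smirnov--Zeitlin quantum $D$-module \cite{PSZ,DKK}.

\subsection{Coulomb branches and graded traces}

The same data define a Coulomb branch $\mathcal M_C$, acted on by $\mathsf A=(\C^\times)^I$, and its flavor-deformed quantization $\cA=\bigoplus_{d\in\Z^I}\cA^d$ \cite{BFN1}. The algebra $\cA^0$ contains $\HH$. A \emph{graded trace} is a functional on $\cA^0$, with values in series in $\bz$, such that
\begin{equation}\label{eq:trace}
\Tr(ab)=z^d\,\Tr(ba)\qquad(d\in\N^I,\ a\in\cA^d,\ b\in\cA^{-d}).
\end{equation}
Imposing these relations on $\cA^0[\bz]$ and completing gives the $D$-module $\GrTr(\cA)$ of \cite{KMP}; see Section~\ref{ssec:grtr}.

\subsection{The quantum Hikita conjecture}

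\begin{conjecture}[Refined quantum Hikita, \cite{DKK}]\label{conj}
The homomorphisms of $D$-modules
\[
Q^{\mathrm{PSZ}}_{q=2\hbar}\ \xleftarrow{\ \widehat V^{(-)}_{q=2\hbar}\ }\ \HH[[\bz]]\ \xrightarrow{\ \tau\mapsto\tau\ }\ \GrTr(\cA)
\]
are surjective and have the same kernel. Thus $Q^{\mathrm{PSZ}}_{q=2\hbar}\simeq\GrTr(\cA)$ as quotients of $\HH[[\bz]]$.
\end{conjecture}

Write $\mathcal M_C^{\mathsf A}$ for the fixed-point scheme. The quiver in our first theorem is arbitrary.

\begin{maintheorem}\label{thm:general}
Suppose that $X^{\sF}$ is finite and that
\begin{equation}\label{eq:bound}
\dim\C[\mathcal M_C^{\mathsf A}]\leqslant|X^{\sF}|.
\end{equation}
Then Conjecture~\ref{conj} holds for $\sF$ and for all its subtori.
\end{maintheorem}

The inequality \eqref{eq:bound} is a consequence of the classical Hikita conjecture, and involves neither quantization nor curve counting. For the quivers below we quote it from the same sources as \cite{DKK}. This gives the main theorem of that paper.

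\begin{maintheorem}[{\cite[Theorem 2]{DKK}}]\label{thm:main}
Let the quiver be of type ADE with $\mathsf w$ supported at minuscule nodes, or let it be the Jordan quiver. For every $\mathsf v$, a maximal flavor torus satisfies the hypotheses of Theorem~\ref{thm:general}. Hence Conjecture~\ref{conj} holds for these theories, with any flavor torus.
\end{maintheorem}

In \cite[Theorem 1]{DKK}, the conclusion of Theorem~\ref{thm:general} is reached under a further hypothesis: each restriction $V_p^{(\tau)}$ of the vertex to a fixed point must specialize to the normalized trace of some $\cA$-module. Here that hypothesis becomes a consequence.

\begin{corollary}\label{cor:verma}
Under the hypotheses of Theorem~\ref{thm:general}, each $p\in X^{\sF}$ determines a Verma module $\Delta_p=\bigoplus_{e\in\N^I}\Delta_p^e$ over $\cA$, and
\[
V_p^{(\tau)}\big|_{q=2\hbar}=\sum_ez^e\operatorname{tr}(\tau\,|\,\Delta_p^e)\qquad(\tau\in\HH).
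\]
The traces are taken over the fraction field of $H^*_{\sT}(\mathrm{pt})$.
\end{corollary}

\begin{remark}
The preprint \cite{OAI} gives a proof of the classical Hikita conjecture for all quivers, which would make \eqref{eq:bound} automatic whenever $X^{\sF}$ is finite. We do not use it. We make no claim about theories in which a maximal flavor torus has non-isolated fixed points.
\end{remark}

\subsection{Approach}

The proof in \cite{DKK} computes both sides of the vertex--trace identity as sums over reverse plane partitions. In type ADE this relies on coproducts for truncated shifted Yangians, on multiplicativity of $q$-characters, and on the characters of minuscule chamber modules, obtained through KLRW algebras. For the Jordan quiver it relies on the identification of $\cA$ with a spherical cyclotomic Cherednik algebra and on generalized Jack polynomials.

We use none of these results, and check instead that the specialized vertex satisfies \eqref{eq:trace}. Put $q=1$. The vertex is a sum of residues of $\tau\Phi$, where $\Phi$ is an explicit product of Gamma functions. At $2\hbar=1$, Euler's reflection formula turns $\Phi$ into a ratio of sines. An element $a\in\cA$ is a difference operator, and we extend the vertex to $\cA^0$ by replacing $\tau$ with the shift-free term of $a$. The shift-free terms of $ab$ and $ba$ are sums whose summands differ by lattice translations. The sum of residues is invariant under these translations, and \eqref{eq:trace} follows. A count of generators finishes the proof.

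\subsection{Earlier work}

Mellin--Barnes formulas for vertex functions are well known \cite{AFO}. Ours is derived by the usual abelianization method \cite{Martin,Webb}, and the residues are those of Jeffrey and Kirwan \cite{JK}, written as integrals over toric varieties. Zhou \cite{Zhou} used abelianization to relate vertex functions to a ``virtual'' Coulomb branch.

Integrating the shift-free term against a trigonometric weight is the idea behind the sphere trace of Gaiotto and Okazaki \cite{GO}, constructed for conical theories by Zhang \cite{Zhang} and Klyuev \cite{Klyuev}. Proposition~\ref{prop:trace} is a formal analogue of that construction, which needs no convergence and hence no conicity. Zhang has also announced a weaker form of the quantum Hikita conjecture, obtained by matching such traces with vertex functions \cite{ZhangTalk}.

Lemma~\ref{lem:poles} is a small part of Klyuev's residue description of $\cA$ \cite{Klyuev}, which is in the spirit of \cite{GKV}. Lemma~\ref{lem:pbw} and the final count of generators follow \cite{Weekes,KS,DKK}. We include proofs of all three. By other methods, Botta and Tamagni \cite{BT} construct $\cA$-modules from quasimap spaces, and Varagnolo and Vasserot \cite{VV} construct the comparison map at $\bz=0$.

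\section{Monopole operators, graded traces, and quasimaps}

\subsection{Quiver gauge theories}

Let
\[
\mathbf N=\bigoplus_{i\to j}\operatorname{Hom}(V_i,V_j)\oplus\bigoplus_i\operatorname{Hom}(W_i,V_i),\qquad\mathbf M=T^*\mathbf N,
\]
and let $\mu\colon\mathbf M\to\mathfrak g^*$ be the moment map. Let $\mathbf M^{\mathrm{st}}$ consist of the representations generated by the images of the $W_i$, so that $X=(\mu^{-1}(0)\cap\mathbf M^{\mathrm{st}})/G$. The torus $\sF$ acts linearly on $\mathbf N$ and commutes with $G$. As in \cite{DKK}, $\C^\times_\hbar$ has weight $-\hbar$ on the arrows of the doubled quiver, $-2\hbar$ on $\operatorname{Hom}(W_i,V_i)$, and $0$ on $\operatorname{Hom}(V_i,W_i)$. Set
\[
\ep=2\hbar,\qquad\mathsf f=\operatorname{Lie}\sF,\qquad\fC=\C[\mathsf f,\hbar],\qquad\fK=\operatorname{Frac}\fC.
\]

Let $T\subset G$ be the diagonal torus, $\ft=\C^n$ its Lie algebra with coordinates $x_{i,a}$, and $\Lambda=\Z^n$ its cocharacter lattice. Let $\fS$ be the Weyl group, so $\HH=\fC[\ft]^{\fS}$. For $x\in\ft$ put $|x|=(\sum_ax_{i,a})_{i\in I}$. The letter $\alpha$ runs over all roots of $G$, positive and negative. We take $0\in\N$, and $d>0$ means $d\in\N^I\setminus\{0\}$.

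Let $\sN$ be the multiset of weights of $T\times\sT$ on $\mathbf N$. Each has the form $x_{j,b}-x_{i,a}-\hbar+\phi$ or $x_{i,a}-2\hbar+\phi$, with $\phi$ a character of $\sF$. The weights of $\mathbf M$ are
\[
\sM=\sN\sqcup\{-\ep-\chi\mid\chi\in\sN\}.
\]
We write $\bar\chi$ for the part of $\chi$ that is linear in $x$. Define a character $\sigma\colon\Z^I\to\{\pm1\}$ by
\[
\sigma(|\lambda|)=(-1)^{\sum_{\chi\in\sN}\bar\chi(\lambda)}\qquad(\lambda\in\Lambda).
\]
For a cohomologically graded space $L$, the completion $L[[\bz]]$ is taken in each degree separately, with $\deg z_i=0$. We put $\fm=(z_i)_{i\in I}$.

\subsection{Coulomb branch}

The algebra $\cA$ is the equivariant Borel--Moore homology of the space of triples $\mathcal R$ of \cite{BFN1}. Here $\sT$ acts on $\mathbf N$ as above and on the loop variable with weight $-\ep$. The algebra is cohomologically graded and free over $\fC$, and its fiber at the origin of $\operatorname{Spec}\fC$ is $\C[\mathcal M_C]$. We use two standard facts about it.

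\medskip\noindent
\textbf{(C1)} \cite[Section 6, Proposition 6.2]{BFN1}. The algebra $\cA$ is filtered by subspaces $\cA_{\leqslant\lambda}\subset\cA^{|\lambda|}$, indexed by dominant $\lambda\in\Lambda$ in the dominance order. We have $\cA_{\leqslant0}=\HH$ and $\cA_{\leqslant\lambda}/\cA_{<\lambda}=\fC[\ft]^{\fS_\lambda}[\mathcal R_\lambda]$. If no $\bar\chi$ takes opposite signs on $\omega$ and $\nu$, then in the associated graded algebra
\[
g[\mathcal R_\omega]\cdot h[\mathcal R_\nu]=g(x)h(x-\ep\omega)[\mathcal R_{\omega+\nu}].
\]

A nonzero dominant $\omega$ in $\{0,1\}^n$ or in $\{0,-1\}^n$ is minimal in the dominance order. So $M_{\omega,g}=g[\mathcal R_\omega]$ is an element of $\cA$. We call it a \emph{positive} or a \emph{negative monopole operator}, respectively. For $\lambda\in\Lambda$ define
\[
(u_\lambda g)(x)=g(x-\ep\lambda),\qquad P_\lambda=\prod_{\chi\in\sN}\ \prod_{\bar\chi(\lambda)\leqslant k<0}(\chi-k\ep),\qquad r_\lambda=P_\lambda u_\lambda.
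\]
One checks, one weight at a time, that $r_\lambda r_\nu\in\fC[\ft]\,r_{\lambda+\nu}$.

\medskip\noindent
\textbf{(C2)} \cite[Section 5, Proposition 6.6]{BFN1}, \cite[Appendix A]{BFN2}. The algebra $\cA$ embeds in the algebra of difference operators $\sum_\lambda a_\lambda u_\lambda$ with rational coefficients. The subalgebra $\HH$ acts by multiplication, elements of $\cA^d$ involve only $\lambda$ with $|\lambda|=d$, and
\[
M_{\omega,g}=\sum_{w\in\fS/\fS_\omega}w\Big(\frac{g}{\prod_{\alpha(\omega)>0}\alpha}\Big)\,r_{w\omega}.
\]

\begin{lemma}\label{lem:pbw}
The algebra $\cA$ is spanned by the products $M_{\omega_1,g_1}\cdots M_{\omega_s,g_s}\tau$, with $s\geqslant0$ and $\tau\in\HH$, in which the positive operators precede the negative ones.
\end{lemma}

\begin{proof}
We show by induction on the Euclidean norm of $\lambda$ that $\cA_{\leqslant\lambda}$ lies in the span of such products, and that no positive operators are needed if $\lambda$ has no positive entry. This is clear for $\lambda=0$.

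Otherwise let $\omega$ be the indicator vector of the positive entries of $\lambda$ or, if there are none, minus the indicator vector of the negative entries. Put $\nu=\lambda-\omega$. The entries of $\omega$ and of $\nu$ are obtained from those of $\lambda$ by nondecreasing functions vanishing at $0$. So both are dominant, and the product formula in (C1) applies.

The ring $\C[\ft]^{\fS_\lambda}$ is generated by the sums $x_{i,1}^k+\dots+x_{i,a}^k$ with $\lambda_{i,a}>\lambda_{i,a+1}$ or $a=\mathsf v_i$. Each of these is invariant under $\fS_\omega$ or $\fS_\nu$. Hence the products $g(x)h(x-\ep\omega)$ span $\fC[\ft]^{\fS_\lambda}$ modulo $\ep$, and so span it, by induction on degree. Therefore
\[
\cA_{\leqslant\lambda}\subset\sum_gM_{\omega,g}\,\cA_{\leqslant\nu}+\cA_{<\lambda}.
\]
The coweight $\nu$ and all dominant $\lambda'<\lambda$ have smaller norm than $\lambda$, and they have no positive entry if $\lambda$ has none.
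\end{proof}

We call the functions $\alpha-k\ep$, $k\in\Z$, \emph{affine roots}.

\begin{lemma}\label{lem:poles}
Let $a=\sum_\lambda a_\lambda u_\lambda\in\cA$. Then $a_\lambda=g_\lambda P_\lambda/D_\lambda$, where $g_\lambda\in\fC[\ft]$ and $D_\lambda$ is a product of pairwise non-proportional affine roots.
\end{lemma}

\begin{proof}
The combinations of the $r_\lambda$ with coefficients in $\fC[\ft][(\alpha-k\ep)^{-1}]_{\alpha,k}$ form an algebra. It contains $\cA$ by Lemma~\ref{lem:pbw} and (C2). No factor of $P_\lambda$ is proportional to an affine root, since $\hbar$ has an odd coefficient in $\chi$ whenever $\bar\chi$ is a root. It remains to show that $a_\lambda$ has at most a simple pole along each affine root.

Monopole operators preserve $\HH$, because the sum in (C2) is the pushforward formula for a partial flag variety. Hence so does $a$. Let $\Omega=\sum x_{i,b}^2$ and $\Omega_\lambda=\Omega(x-\ep\lambda)$. Then $a(\Omega^k)=\sum_\lambda a_\lambda\Omega_\lambda^k$ is a polynomial for every $k\geqslant0$. Taking a $\fC[\ft]$-linear combination, we see that $a_\lambda\prod_{\nu\neq\lambda}(\Omega_\lambda-\Omega_\nu)$ is a polynomial, where $\nu$ runs over the shifts occurring in $a$. Now
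\[
\Omega_\lambda-\Omega_\nu=\ep\,\big\langle\nu-\lambda,\ 2x-\ep(\lambda+\nu)\big\rangle.
\]
This is divisible by $\alpha-k\ep$ only when $\nu$ is the reflection of $\lambda$ in the hyperplane $\alpha=k$, and then only once.
\end{proof}

\subsection{The \texorpdfstring{$D$}{D}-module of graded traces}\label{ssec:grtr}

Let $J\subset\cA^0[\bz]$ be the $\C[\bz]$-span of the elements $ab-z^dba$, with $a,b,d$ as in \eqref{eq:trace}. By definition,
\[
\GrTr(\cA)=\varprojlim_N\ \cA^0[\bz]\big/\big(J+\fm^N\cA^0[\bz]\big),
\]
the limit being taken in graded modules. Note that $z^d$ accompanies the elements $a$ with $[c_1(V_i),a]=2\hbar d_ia$. This is the sign convention for which $J$ is stable under $2\hbar z_i\frac{\partial}{\partial z_i}+c_1(V_i)$. In \cite{DKK}, the monoid of exponents $d$ is denoted $R^-$.

\begin{lemma}\label{lem:gen}
As a $\fC[[\bz]]$-module, $\GrTr(\cA)$ is generated by $\dim\C[\mathcal M_C^{\mathsf A}]$ elements of $\HH$, provided this dimension is finite.
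\end{lemma}

\begin{proof}
Put $B=\cA^0/\sum_{d>0}\cA^d\cA^{-d}$. By Lemma~\ref{lem:pbw}, $B$ is a quotient of $\HH$, so it is commutative and nonnegatively graded. In particular, $B=\cA^0[\bz]/(J+\fm\cA^0[\bz])$.

By the same lemma, the ideal of $\mathcal M_C^{\mathsf A}$ in $\C[\mathcal M_C]$ is generated by the elements of degrees $\pm d$ with $d>0$. The same is true for the fixed-point scheme $\mathcal M_C^\theta$ of the cocharacter $\theta$. So $\mathcal M_C^{\mathsf A}=\mathcal M_C^\theta$, and $\C[\mathcal M_C^{\mathsf A}]$ is the fiber of $B$ at the origin of $\operatorname{Spec}\fC$.

Lift a homogeneous basis of this fiber to $\HH$. By the graded Nakayama lemma the lifts generate $B$ over $\fC$. Hence they generate each term of the inverse system over $\fC[\bz]/\fm^N$. In each degree this gives surjections of finite-dimensional spaces, which remain surjective in the limit.
\end{proof}

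\subsection{Vertex functions}\label{ssec:vertex}

Let $\C^\times_q$ act on $\mathbb P^1$ with fixed points $p_1,p_2$ and with tangent weight $-q$ at $p_2$. Let $\mathsf{QM}^e$ be the space of degree $e$ quasimaps to $X$ that are nonsingular at $p_2$. Its virtual tangent complex is the cohomology over $\mathbb P^1$ of the complex of bundles associated with $\mathfrak g\to\mathbf M\to\mathfrak g^*$, where $\mathfrak g^*$ has $\sT$-weight $-\ep$. The vertex is
\[
V^{(\tau)}=\sum_{e\in\N^I}\sigma(e)z^eV_e^{(\tau)},\qquad V_e^{(\tau)}=\operatorname{ev}_{p_2,*}\big([\mathsf{QM}^e]^{\mathrm{vir}}\cap\operatorname{ev}_{p_1}^*\tau\big),
\]
with the pushforward defined by $\C_q^\times$-localization. The factor $\sigma(e)$ is the change of signs in the K\"ahler variables made in \cite{DKK}. The capped vertex is defined in the same way, using quasimaps relative to $p_2$. We need two more standard facts.

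\medskip\noindent
\textbf{(H1)} \cite{MN}. The Kirwan map $\HH\to H^*(X)$ is surjective. Consequently, $H^*_{\sT}(X)$ is a quotient of $\HH$ and is free over $\fC$.

\medskip\noindent
\textbf{(H2)} \cite[Section 7.4]{Ok}, \cite{PSZ}. The capped vertex is a proper pushforward, preserves cohomological degree, and equals the Kirwan map at $\bz=0$. Moreover, $\widehat V^{(\tau)}=\Psi V^{(\tau)}$ for an operator $\Psi=\mathrm{id}+O(\bz)$ on localized cohomology which is linear over $\fK(q)[[\bz]]$ and independent of $\tau$.

\medskip
The references for (H2) work in $K$-theory. The proof is by $\C_q^\times$-localization on the relative space, and is the same in cohomology.

From now on $X^{\sF}$ is finite, so $X^{\sT}=X^{\sF}$. For $p\in X^{\sF}$, let $x_p\in\fC^n$ list the $\sT$-weights of the tautological bundles at $p$. Then $\tau|_p=\tau(x_p)$. By (H1) and the localization theorem, $H_{\sT}^*(X)$ has rank $|X^{\sF}|$, and $\sF$-equivariant tautological classes separate the fixed points. That is,
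\begin{equation}\label{eq:separate}
x_{p'}\in\fS x_p\ \text{ modulo }\hbar\quad\Longrightarrow\quad p'=p.
\end{equation}

\subsection{The \texorpdfstring{$q=2\hbar$}{q=2h} specialization}

Call $f\in\mathsf f$ \emph{generic} if no nontrivial character of $\sF$ takes a rational value at $f$. Generic points are Zariski dense. The following proposition is the main step, and will be proved in Sections~\ref{sec:res} and~\ref{sec:vertex}.

\begin{proposition}\label{prop:key}
Let $p\in X^{\sF}$.
\begin{enumerate}
\item[(a)] The coefficients of $V_p^{(\tau)}$ have no pole along $q=2\hbar$. Hence $\tau\mapsto V_p^{(\tau)}|_{q=2\hbar}$ defines a $\fC[[\bz]]$-linear map $\VV_p\colon\HH[[\bz]]\to\fK[[\bz]]$.
\item[(b)] For each generic $f$ there are $c\in\N^I$ and a linear map $\Tr\colon\cA^0\to z^{-c}\C[[\bz]]$ satisfying \eqref{eq:trace}, such that for $\tau\in\HH$ the series $\Tr(\tau)$ is the value of $\VV_p(\tau)$ at $f$ and $\hbar=\frac12$.
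\item[(c)] For each $e$ there are finitely many points $x_p+\ep\lambda$, with $\lambda\in\Lambda$ and $|\lambda|=e$, having the following property. If $\tau\in\HH$ vanishes at them to sufficiently high order, then the coefficient of $z^e$ in $\VV_p(\tau)$ is zero.
\end{enumerate}
\end{proposition}

\section{Proofs of Theorems \ref{thm:general}, \ref{thm:main} and an application}

\subsection{Proof of Theorem \ref{thm:general}}

Let $\rho=|X^{\sF}|$ and $\VV=(\VV_p)_{p\in X^{\sF}}$. Let $K_H$ and $K_C$ be the kernels of the maps from $\HH[[\bz]]$ to $Q^{\mathrm{PSZ}}_{q=2\hbar}$ and to $\GrTr(\cA)$. The first map is surjective by (H1) and (H2), and the second by Lemma~\ref{lem:gen}.

\medskip\noindent
\textit{Step 1: $K_H=\ker\VV$.} Choose homogeneous $\tau_1,\dots,\tau_\rho\in\HH$ giving a basis of $H^*_{\sT}(X)$. Then the $\widehat V^{(\tau_j)}$ form a basis of $Q^{\mathrm{PSZ}}$ over $\fC[q][[\bz]]$. For $\tau\in\HH[[\bz]]$ write $\widehat V^{(\tau)}=\sum_jc_j\widehat V^{(\tau_j)}$. Applying $\Psi^{-1}$ and Proposition~\ref{prop:key}(a), we get
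\[
\VV(\tau)=\sum_jc_j|_{q=2\hbar}\,\VV(\tau_j).
\]
The $\VV(\tau_j)$ are linearly independent, since their constant terms form the matrix $(\tau_j(x_p))$, which is invertible over $\fK$ by the localization theorem. So $\VV(\tau)=0$ if and only if every $c_j|_{q=2\hbar}$ vanishes, that is, if and only if $\tau\in K_H$.

\medskip\noindent
\textit{Step 2: $K_C\subset\ker\VV$.} Let $\tau\in K_C$ be homogeneous. Fix $p$ and a generic $f$, and extend the map $\Tr$ of Proposition~\ref{prop:key}(b) linearly over $\C[\bz]$. It kills $J$. For every $N$, the truncation of $\tau$ modulo $\fm^N$ lies in $J+\fm^N\cA^0[\bz]$. So the value of $\VV_p(\tau)$ at $(f,\frac12)$ lies in $z^{-c}\fm^N\C[[\bz]]$ for every $N$, and is zero. The coefficients of $\VV_p(\tau)$ are homogeneous rational functions, and generic $f$ are dense. Hence $\VV_p(\tau)=0$.

\medskip\noindent
\textit{Step 3: $K_C=K_H$.} We now have a surjection $\GrTr(\cA)\to Q^{\mathrm{PSZ}}_{q=2\hbar}$ of $\fC[[\bz]]$-modules. The target is free of rank $\rho$. The source is generated by at most $\rho$ elements, by Lemma~\ref{lem:gen} and \eqref{eq:bound}. A surjective endomorphism of a finite free module is bijective, so this surjection is an isomorphism.

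\medskip\noindent
\textit{Step 4: subtori.} Let $\sF'\subset\sF$ be a subtorus, with parameter ring $\fC'$. Modulo $\fm^N$, the two maps for $\sF'$ are obtained from those for $\sF$ by applying $\otimes_{\fC}\fC'$. Indeed, $\cA$ and $H^*_{\sT}(X)$ are free over $\fC$, the generators of $J$ specialize to its generators for $\sF'$, and proper pushforward commutes with restriction of equivariance. So the two quotients agree modulo every $\fm^N$. They are finite-dimensional in each degree, and we may pass to the limit. The same argument applies to any subtorus of $\sT$.\qed

\subsection{Proof of Theorem \ref{thm:main}}

Every flavor torus lies in a maximal one, $\sF$. Up to conjugation, $\sF$ contains the framing torus and, for the Jordan quiver, the torus scaling the loop. By \cite[Proposition 2.3.1]{MO}, the fixed locus of these tori is a finite union of products of ADE quiver varieties, each with a one-dimensional framing at a minuscule node. (In the Jordan case they are of type $A$.) Such a variety is a point or is empty, because every weight of a minuscule representation is extremal \cite{Nak}. So $X^{\sF}$ is finite, and $|X^{\sF}|=\dim H^*(X)$.

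The inequality \eqref{eq:bound} therefore reads $\dim\C[\mathcal M_C^\theta]\leqslant\dim H^*(X)$. In type ADE it follows from the classical Hikita isomorphism $\C[\mathcal M_C^\theta]\simeq H^*(X)$ of \cite[Theorem 8.1]{KTWWY} and \cite[Theorem A.7]{DK}. The latter allows any $\mathsf v$, and its restrictions on $\mathsf w$ in types $E_7$ and $E_8$ hold for minuscule framings. For the Jordan quiver, the inequality is \cite[Corollary A.9]{KS}.\qed

\subsection{Traces of Verma modules}

\begin{proof}[Proof of Corollary~\ref{cor:verma}]
At $\bz=0$, Theorem~\ref{thm:general} gives $B\simeq H^*_{\sT}(X)$. So $\tau\mapsto\tau(x_p)$ extends to a character $\kappa_p\colon\cA^0\to B\to\fC$. Define
\[
\Delta_p=\cA\Big/\Big(\cA\ker\kappa_p+\sum_{d>0}\cA\,\cA^{-d}\Big).
\]
Then $\Delta_p^0=\fC$. By Lemma~\ref{lem:pbw}, $\Delta_p$ is spanned over $\fC$ by products of positive monopole operators. For fixed $\omega$, the operators $M_{\omega,g}$ form an $\HH$-bimodule, finitely generated on each side. Here $\tau$ multiplies $g$ by $\tau(x)$ from the left and by $\tau(x-\ep\omega)$ from the right. Hence $\Delta_p^e\otimes\fK$ is finite-dimensional, and the eigenvalues of $\HH$ on it are evaluations at points $x_p+\ep\lambda$ with $|\lambda|=e$.

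The graded trace of $\Delta_p$ satisfies \eqref{eq:trace}, and $\VV_p$ factors through $\GrTr(\cA)$. Let $\sum_ez^e\delta_e$ be their difference, where $\delta_e\colon\cA^0\to\fK$. We have $\delta_0=0$. Suppose that $e$ is minimal with $\delta_e\neq0$. By \eqref{eq:trace}, $\delta_e$ factors through $B$, so on $\HH$ it is a nonzero combination of evaluations at the points $x_{p'}$.

On the other hand, by Proposition~\ref{prop:key}(c) and the first paragraph, $\delta_e$ kills every $\tau$ that vanishes to high order on a certain finite set of points $x_p+\ep\lambda$ with $|\lambda|=e\neq0$. By \eqref{eq:separate}, none of these points is conjugate to any $x_{p'}$. So, over $\fK$, such a $\tau$ can take arbitrary values at the $x_{p'}$. This is a contradiction.
\end{proof}

\section{Graded traces via residues}\label{sec:res}

In the remaining two sections we fix a generic $f$, put $q=1$, and regard $\ep=2\hbar$ as a complex number. We call $\ep$ \emph{generic} if it is not a rational linear combination of $1$ and the values $\phi(f)$ of characters of $\sF$. Residues will be taken only for generic $\ep$ and for $\ep=1$. The weights $\chi$ are now affine functions on $\ft$.

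\subsection{Residues}

Number the coordinates of $\ft$ as $x_1,\dots,x_n$ and put $x_0=0$. Each $\chi\in\sM$ has $\bar\chi=x_b-x_a$ for some $a,b\in\{0,\dots,n\}$, and we view it as an arrow $a\to b$. By a \emph{tree} we mean a spanning tree of this graph directed away from $0$. The weights in a tree $\mathcal T$ have a unique common zero $x_{\mathcal T}\in\ft$.

For $\sE\subset\sM$, let $Y(\sE)$ be the GIT quotient of $\C^{\sE}$ by $T$ with stability $\theta$. A vector is semistable exactly when its support contains a tree, and $T$ acts freely on such vectors. So $Y(\sE)$ is a smooth toric variety, possibly empty. It is projective if $\sE$ has no oriented cycle, because $\C^{\sE}$ then has no nonconstant invariants. Let $\xi=(\xi_1,\dots,\xi_n)$ be the Chern classes of its tautological line bundles. The coordinate $\chi$ cuts out $Y(\sE\setminus\{\chi\})$ transversally, so
\begin{equation}\label{eq:divisor}
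\int_{Y(\sE)}\bar\chi(\xi)\,h(\xi)=\int_{Y(\sE\setminus\{\chi\})}h(\xi).
\end{equation}

For $y\in\ft$ put
\[
\sM_y=\{\chi\in\sM\mid\chi(y)\in\N\}.
\]
The weights along an oriented cycle of length $\ell$ add up to $-\ell\ep/2+\phi(f)$ for some character $\phi$. This number is not in $\N$, whether $\ep$ is generic or $\ep=1$. Hence $Y(\sM_y)$ is always projective.

\begin{definition}
A meromorphic germ $\varphi$ at $y$ \emph{has poles in} $\sE\subset\sM_y$ if $\varphi(y+\xi)\prod_{\chi\in\sE}\bar\chi(\xi)$ is holomorphic at $\xi=0$. In that case we set
\[
\Res_y\varphi=\int_{Y(\sE)}\varphi(y+\xi)\prod_{\chi\in\sE}\bar\chi(\xi),
\]
where the integrand stands for its Taylor series. By \eqref{eq:divisor}, the result does not depend on $\sE$.
\end{definition}

Call $y$ a \emph{pole} if $\sM_y$ contains a tree. At all other points $\Res_y=0$. Summing the weights along the paths of a tree shows that
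\begin{equation}\label{eq:poles}
\text{every pole lies in }x_{\mathcal T}+\N^n\text{ for some tree }\mathcal T.
\end{equation}

We need two properties of these residues. The first is immediate from the definition.

\begin{lemma}\label{lem:shift}
Let $\lambda\in\Lambda$. If a germ $\varphi$ at $y$ has poles in $\sM_y\cap\sM_{y-\lambda}$, then
\[
\Res_y\varphi(x)=\Res_{y-\lambda}\varphi(x+\lambda).
\]
\end{lemma}

For the second, fix $\sE\subset\sM$ and numbers $k_\chi\in\N$ for $\chi\in\sE$. Let $Z\subset\ft$ be the finite set of points at which the functions $\chi-k_\chi$ vanish along some tree in $\sE$. The constant terms of these functions form an element of the Lie algebra of $(\C^\times)^{\sE}$. Write $\int^{\mathrm{eq}}_{Y(\sE)}$ for the equivariant integral evaluated at this element, with $x$ standing for the equivariant Chern classes.

\begin{lemma}\label{lem:loc}
For $h$ holomorphic near $Z$,
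\[
\int^{\mathrm{eq}}_{Y(\sE)}h(x)=\sum_{y\in Z}\Res_y\frac{h}{\prod_{\chi\in\sE}(\chi-k_\chi)}.
\]
\end{lemma}

\begin{proof}
The zero locus of the corresponding vector field is the disjoint union, over $y\in Z$, of the projective varieties $Y(\{\chi\in\sE\mid\chi(y)=k_\chi\})$. On the component labeled by $y$, the class $x$ restricts to $y+\xi$, and the normal bundle has Chern roots $\chi-k_\chi$ for the remaining $\chi\in\sE$. So $h(x)$ is well defined, and the claim is the localization formula. (If $Y(\sE)$ is not compact, this formula is the definition of the integral.)
\end{proof}

\subsection{The trace relation}

Define
\[
\Phi(x)=\frac{\prod_{\chi\in\sM}\Gamma(-\chi)}{\prod_\alpha\Gamma(-\alpha)\,\Gamma(\ep-\alpha)}.
\]
At each point $y$ it has poles in $\sM_y$. For the rest of this section let $\ep=1$. The identity $\Gamma(s)\Gamma(1-s)=\pi/\sin\pi s$ gives
\begin{equation}\label{eq:sine}
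\Phi=\mathrm{const}\cdot\frac{\prod_\alpha\sin\pi\alpha}{\prod_{\chi\in\sN}\sin\pi\chi},\qquad\text{so}\qquad\Phi(x+\lambda)=\sigma(|\lambda|)\,\Phi(x)\quad(\lambda\in\Lambda).
\end{equation}
Fix $p\in X^{\sF}$, let $x_p^\circ\in\ft$ be the value of $x_p$ at $\ep=1$, and set
\[
S_e=\{y\in\fS x_p^\circ+\Lambda\ :\ |y|=|x_p^\circ|+e\}\qquad(e\in\Z^I).
\]

\begin{proposition}\label{prop:trace}
For $a=\sum_\lambda a_\lambda u_\lambda\in\cA^0$ put
\[
R(a)=\sum_{e\in\Z^I}\sigma(e)z^e\sum_{y\in S_e}\Res_y(a_0\Phi).
\]
This defines a linear map $R\colon\cA^0\to z^{-c}\C[[\bz]]$ for some $c\in\N^I$, and $R$ satisfies \eqref{eq:trace}.
\end{proposition}

\begin{proof}
The numerator in \eqref{eq:sine} has a double zero along each hyperplane $\alpha=k$, $k\in\Z$, because both $\alpha$ and $-\alpha$ are roots. So by Lemma~\ref{lem:poles}, $a_0\Phi$ has poles in $\sM_y$ at every $y$. By \eqref{eq:poles}, each $S_e$ contains finitely many poles, and it contains none unless $e\in-c+\N^I$ for a fixed $c$. Thus $R$ is well defined.

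Let $a\in\cA^d$ and $b\in\cA^{-d}$, and put $\varphi_\lambda(x)=a_\lambda(x)\,b_{-\lambda}(x-\lambda)$. Then
\[
(ab)_0=\sum_{|\lambda|=d}\varphi_\lambda(x),\qquad(ba)_0=\sum_{|\lambda|=d}\varphi_\lambda(x+\lambda).
\]
By Lemma~\ref{lem:poles}, $\varphi_\lambda$ has at most double poles along the hyperplanes $\alpha=k$, and $\varphi_\lambda\Phi$ is an entire function times
\begin{equation}\label{eq:matter}
\frac{P_\lambda(x)\,P_{-\lambda}(x-\lambda)}{\prod_{\chi\in\sN}\sin\pi\chi}=\prod_{\chi\in\sN}\frac{\prod_k(\chi-k)}{\sin\pi\chi}.
\end{equation}
Here $k$ runs over the integers for which exactly one of $k$ and $k-\bar\chi(\lambda)$ is negative.

Suppose that $\chi\in\sN$ and $\chi(y)=k\in\Z$. Exactly one of the weights $\chi$ and $-1-\chi$ lies in $\sM_y$: the first if $k\geqslant0$, the second if $k<0$. This weight also lies in $\sM_{y-\lambda}$, unless exactly one of $k$ and $k-\bar\chi(\lambda)$ is negative. In that case its pole is cancelled in \eqref{eq:matter}. So at $y$ the function $\varphi_\lambda\Phi$ has poles in $\sM_y\cap\sM_{y-\lambda}$. Lemma~\ref{lem:shift} and \eqref{eq:sine} now give
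\[
\Res_y\big(\varphi_\lambda(x)\Phi(x)\big)=\sigma(d)\,\Res_{y-\lambda}\big(\varphi_\lambda(x+\lambda)\Phi(x)\big).
\]
Since $S_e-\lambda=S_{e-d}$, summing over $y$, $e$, and $\lambda$ yields $R(ab)=z^dR(ba)$.
\end{proof}

\section{A residue formula for vertex functions}\label{sec:vertex}

It remains to show that the specialized vertex is a constant multiple of the restriction of $R$ to $\HH$.

\subsection{Abelianization}

Let $\ep$ be generic, and define
\[
U(x)=\frac{\prod_{\chi\in\sM}\Gamma(1-\chi)}{\prod_\alpha\Gamma(1-\alpha)\,\Gamma(1+\ep-\alpha)}.
\]
In the next lemma all $k_\chi$ are zero, so $\int^{\mathrm{eq}}_{Y(\sM)}$ is the $\sT$-equivariant integral.

\begin{lemma}\label{lem:ab}
For $\gamma,\tau\in\HH$ and $e\in\Z^I$,
\begin{equation}\label{eq:ab}
\int_X\gamma\,V_e^{(\tau)}=\frac{(-\ep)^n}{|\fS|}\sum_{\lambda\in\N^n,\ |\lambda|=e}\ \int^{\mathrm{eq}}_{Y(\sM)}\frac{\gamma(x)}{U(x)}\,(\tau\Phi)(x+\lambda)\prod_{\chi\in\sM}\chi(x).
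\end{equation}
\end{lemma}

\begin{proof}
Let $\mathbf M_\lambda\subset\mathbf M$ be the sum of the weight spaces with $\bar\chi(\lambda)\geqslant0$. Let $G_\lambda\subset G$ be the parabolic subgroup whose roots satisfy $\alpha(\lambda)\geqslant0$. By \cite[Section 7.2]{Ok} (see also \cite{Webb}), the $\C_q^\times$-fixed locus of $\mathsf{QM}^e$ is the disjoint union, over dominant splitting types $\lambda$ with $|\lambda|=e$, of the spaces
\[
F_\lambda=(\mu^{-1}(0)\cap\mathbf M_\lambda^{\mathrm{st}})/G_\lambda.
\]
Stability forces $\lambda\in\N^n$. If $x$ denotes the Chern roots at $p_2$, the descendant at $p_1$ is $\tau(x+\lambda)$.

Consider a line bundle of degree $m$ with Chern class $s$ at $p_2$. The Euler class of its virtual space of sections is $\prod_{0\leqslant k\leqslant m}(s+k)$ if $m\geqslant0$, and $\prod_{m<k<0}(s+k)^{-1}$ if $m<0$. In both cases it equals
\begin{equation}\label{eq:gamma}
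[s]_m:=(-1)^{m+1}\,\Gamma(1-s)/\Gamma(-s-m).
\end{equation}
The $\C_q^\times$-fixed part is the factor $k=0$, which lies in $H^0$ and is present exactly when $m\geqslant0$. So the fixed part of the virtual tangent complex is the part of $\mathfrak g\to\mathbf M\to\mathfrak g^*$ on which $\lambda\geqslant0$. In other words, $[F_\lambda]^{\mathrm{vir}}$ is the localized Euler class of the section $\mu$ on the smooth variety $\mathbf M_\lambda^{\mathrm{st}}/G_\lambda$. The factors with $k\neq0$ make up the virtual normal bundle.

Push forward along the proper maps
\[
F_\lambda\hookrightarrow\mathbf M_\lambda^{\mathrm{st}}/G_\lambda\hookrightarrow\mathbf M^{\mathrm{st}}/G_\lambda\to\mathbf M^{\mathrm{st}}/G.
\]
The first map contributes $(-\ep)^n\prod_{\alpha(\lambda)\geqslant0}(\alpha-\ep)$. The second contributes $\prod_{\bar\chi(\lambda)<0}\chi$. The third divides by $\prod_{\alpha(\lambda)<0}\alpha$ and sums over the orbit $\fS\lambda$. Then apply Martin's formula \cite[Theorem B]{Martin},
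\[
\int_{\mathbf M^{\mathrm{st}}/G}g=\frac1{|\fS|}\int_{Y(\sM)}g\prod_\alpha\alpha.
\]

Martin's proof applies unchanged to our localized $\sT$-equivariant integrals (compare \cite{HP}). Indeed, divide the level set of the real moment map of $G$ by the compact form of $T$. The quotient is the transverse zero locus in $Y(\sM)$ of a section of a bundle with Euler class $\prod_{\alpha<0}\alpha$. It is also a flag bundle over $\mathbf M^{\mathrm{st}}/G$, and $\prod_{\alpha>0}\alpha$ has degree $|\fS|$ on the fibers. Both maps are proper and equivariant for the compact form of $\sT$. All fixed loci are compact, since up to the center of $G$ the torus $\C^\times_\hbar$ acts on $\mathbf M$ by dilation.

Collecting the factors, we find that $\lambda$ contributes $|\fS|^{-1}$ times the integral over $Y(\sM)$ of
\begin{equation}\label{eq:integrand}
(-\ep)^n\,\gamma(x)\,\tau(x+\lambda)\prod_{\chi\in\sM}\frac{\chi}{[\chi]_{\bar\chi(\lambda)}}\ \prod_\alpha[\alpha]_{\alpha(\lambda)}\,[\alpha-\ep]_{\alpha(\lambda)}.
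\end{equation}
Now substitute \eqref{eq:gamma}. The signs cancel between $\chi$ and $-\ep-\chi$, and between $\alpha$ and $\alpha-\ep$. This gives \eqref{eq:ab}.
\end{proof}

\subsection{The Calabi--Yau limit}

\begin{proposition}\label{prop:limit}
There is a constant $C_p$ such that, for all $\tau\in\HH$ and $e\in\Z^I$,
\[
\lim_{\ep\to1}V_e^{(\tau)}\big|_p=C_p\sum_{y\in S_e}\Res_y(\tau\Phi).
\]
The limit is taken over generic $\ep$, and the right-hand side is computed at $\ep=1$.
\end{proposition}

\begin{proof}
\textit{Step 1: generic $\ep$.} Let $\Xi\subset\ft$ be the finite $\fS$-stable set consisting of the points $x_{\mathcal T}$ and the conjugates of all $x_{p'}$. The coordinates of a point of $\Xi$ are integer combinations of $\hbar$ and the $\phi(f)$. Such a combination is an integer only if it is zero. This has three consequences:
\begin{itemize}
\item $U$ is holomorphic and nonzero on $\Xi$, and \eqref{eq:integrand} is regular there;
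\item $\sM_{x+\lambda}\subset\sM_x$ for $x\in\Xi$ and $\lambda\in\Lambda$;
\item by \eqref{eq:poles}, every pole is uniquely of the form $x+\lambda$ with $x\in\Xi$ and $\lambda\in\N^n$.
\end{itemize}
Each $y\in\Xi+\Lambda$ is an affine function of $\ep$, and we write $y^\circ$ for its value at $\ep=1$.

Both sides of \eqref{eq:ab} depend only on a finite jet of $\gamma$ along $\Xi$. Every $\fS$-invariant jet comes from a symmetric polynomial, so $\gamma$ may be any invariant holomorphic germ along $\Xi$. For $d\in\Z^I$, let $\gamma_d$ equal $U$ near those $x\in\Xi$ with $x^\circ\in S_d$, and let it vanish near the others. Apply Lemma~\ref{lem:loc} and then Lemma~\ref{lem:shift} to \eqref{eq:ab}:
\begin{equation}\label{eq:partial}
\int_X\gamma_d\,V^{(\tau)}_{e-d}=\frac{(-\ep)^n}{|\fS|}\sum_{\substack{x\in\Xi\\ x^\circ\in S_d}}\ \sum_{\substack{\lambda\in\N^n\\ |\lambda|=e-d}}\Res_{x+\lambda}(\tau\Phi).
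\end{equation}

Since $f$ is generic, \eqref{eq:separate} shows that $x_{p'}^\circ\in S_d$ only when $p'=p$ and $d=0$. So the left-hand side of \eqref{eq:partial} vanishes for $d\neq0$. For $d=0$ it equals $U(x_p)V_e^{(\tau)}|_p/\prod_ww$, where $w$ runs over the weights of $T_pX$. Moreover, $U(x_p)=\Gamma(1+\ep)^n\prod_w\Gamma(1-w)$, because $T_pX=\mathbf M-\mathfrak g-\mathfrak g^*$ as a virtual representation. Summing \eqref{eq:partial} over $d$, we obtain
\begin{equation}\label{eq:generic}
V_e^{(\tau)}\big|_p=C_p(\ep)\sum_{\substack{y\text{ a pole}\\ y^\circ\in S_e}}\Res_y(\tau\Phi),\qquad C_p(\ep)=\frac{(-\ep)^n}{|\fS|\,\Gamma(1+\ep)^n}\prod_w\frac{w}{\Gamma(1-w)}.
\end{equation}
The sum is finite, and $C_p(\ep)$ is an entire function. Put $C_p=C_p(1)$.

\medskip\noindent
\textit{Step 2: the limit.} Poles may collide as $\ep\to1$, so we group them by their limits. Fix $y_0\in S_e$. Let $\sE=\sM_{y_0}$ and $k_\chi=\chi(y_0)$ for $\chi\in\sE$, both computed at $\ep=1$. The function
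\[
h=\tau\,\Phi\prod_{\chi\in\sE}(\chi-k_\chi)
\]
is holomorphic in $(x,\ep)$ near $(y_0,1)$.

If $\ep$ is generic, $y$ is a pole, and $\chi\in\sM_y$, then the integer $\chi(y)$ does not vary with $\ep$. Hence the poles with $y^\circ=y_0$ are exactly the points of the set $Z$ attached to $(\sE,k_\chi)$. For generic $\ep$ near $1$, Lemma~\ref{lem:loc} gives
\begin{equation}\label{eq:cluster}
\sum_{y^\circ=y_0}\Res_y(\tau\Phi)=\int^{\mathrm{eq}}_{Y(\sE)}h.
\end{equation}

The variety $Y(\sE)$ is projective, so the right-hand side is holomorphic at $\ep=1$. To spell this out, the equivariant cohomology of $Y(\sE)$ is a finite free module, and the integral is a functional on it with polynomial coefficients. The $x_j$ act by commuting matrices that are polynomial in $\ep$, with joint spectrum $Z$ tending to $y_0$. So $h(x)$ is holomorphic in $\ep$.

At $\ep=1$ we have $Z\subset\{y_0\}$, and Lemma~\ref{lem:loc} evaluates the right-hand side of \eqref{eq:cluster} as $\Res_{y_0}(\tau\Phi)$. Substituting in \eqref{eq:generic} completes the proof.
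\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
For homogeneous $\tau$, the coefficient $V_e^{(\tau)}|_p$ is a homogeneous rational function of $(f,\hbar,q)$. If it had a pole along $q=2\hbar$, it would tend to infinity as $\ep\to1$ for all $f$ in a nonempty Zariski open set. Proposition~\ref{prop:limit} excludes this, which proves (a).

Part (b) holds with $\Tr=C_pR$, by Propositions~\ref{prop:trace} and~\ref{prop:limit}.

For (c), the poles in $S_e$ are the conjugates of finitely many points $x_p^\circ+\lambda$ with $|\lambda|=e$, and these $\lambda$ are the same for all generic $f$. If $\tau$ vanishes at $y$ to order greater than $|\sM|$, then $\Res_y(\tau\Phi)=0$ for dimension reasons. The claim follows by homogeneity and the density of generic $f$.
\end{proof}

\begin{example}
Take the quiver $A_1$ with $\mathsf v=\mathsf w=1$ and trivial $\sF$. Then $\sN=\{x-\ep\}$, $\Phi=\Gamma(\ep-x)\Gamma(x)$, and $\sigma(e)=(-1)^e$. The poles are the points $\ep+e$ with $e\in\N$, and \eqref{eq:generic} gives
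\[
V^{(\tau)}=\sum_{e\geqslant0}\frac{\ep(\ep+1)\cdots(\ep+e-1)}{e!}\,\tau(\ep+e)\,z^e.
\]
At $\ep=1$ this is $\sum_e\tau(1+e)z^e$. The algebra $\cA$ is the Weyl algebra, with $r_1r_{-1}=x-1$ and $r_{-1}r_1=x$. For $a=r_1$ and $b=r_{-1}$, the relation \eqref{eq:trace} reads $\sum_eez^e=z\sum_e(e+1)z^e$.
\end{example}

\end{document}
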